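\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{leftmargin=*}
\usepackage[margin=2.3cm]{geometry}

\let\eps\varepsilon
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\tower}{\mathsf{tow}}
\newcommand{\err}{\operatorname{err}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{claim*}{Claim}

\title{A short proof of the tower lower bound for degular partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pair of vertex sets is \emph{$\eps$-degular} if, on each side, all but an $\eps$-fraction of the vertices have nearly the average number of neighbours on the other side. Garbe and Hladk\'y proved that partitions into such pairs, although far less restrictive than Szemer\'edi's regular partitions, may need $\mathrm{tower}(\Omega(\eps^{-1/3}))$ clusters.

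We give a short and self-contained proof of their theorem, which also improves the bound to $\mathrm{tower}(\Omega(\eps^{-1/2}))$. The graph is a path of disjoint layers in which consecutive layers are joined according to an error-correcting code. No edge weights or random choices are involved.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Regularity Lemma}
The Regularity Lemma of Szemer\'edi~\cite{Sz} cuts a graph into boundedly many pieces, most pairs of which look random. To state it, let $\deg(x,Y)$ be the number of neighbours of a vertex $x$ in a set $Y$, and for nonempty sets $X,Y$ put $e(X,Y)=\sum_{x\in X}\deg(x,Y)$ and $d(X,Y)=\frac{e(X,Y)}{|X||Y|}$. Two disjoint nonempty sets $A,B$ form an \emph{$\eps$-regular pair} if $|d(A',B')-d(A,B)|\le\eps$ whenever $A'\subseteq A$ and $B'\subseteq B$ satisfy $|A'|>\eps|A|$ and $|B'|>\eps|B|$. A partition of the vertex set into nonempty \emph{clusters} $V_1,\dots,V_\ell$ is an \emph{$\eps$-regular partition of complexity $\ell$} if
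\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} the sizes of any two clusters differ by at most $1$, and
\item\label{P2} every cluster forms an $\eps$-regular pair with at least $(1-\eps)\ell$ other clusters.
\end{enumerate}
Let $R(\eps)$ be the least number such that every graph on at least $1/\eps$ vertices has an $\eps$-regular partition of complexity at most $R(\eps)$. Define the \emph{tower function} by $\tower(x)=1$ for $x\in[0,1)$ and $\tower(x+1)=2^{\tower(x)}$ for $x\ge0$.

Szemer\'edi's argument bounds $R(\eps)$ by a tower whose height is polynomial in $1/\eps$, and Gowers~\cite{Go} showed that such a tower is necessary. Conlon and Fox~\cite{CF} increased the height in the lower bound, and Fox and Lov\'asz~\cite{FL} determined its order for one version of the lemma. Moshkovitz and Shapira~\cite{MS} found a short proof that $R(\eps)\ge\tower(\Omega(\eps^{-1/2}))$.

\subsection{Regularity versus degularity}
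Garbe and Hladk\'y~\cite{GH} studied what happens when only degrees are controlled. Following them, we call a pair $(A,B)$ of disjoint nonempty sets \emph{$\eps$-degular} if
\begin{equation}\label{eq:degular}
\left|\deg(a,B)-\frac{e(A,B)}{|A|}\right|\le\eps|B|
\qquad\text{for all but at most $\eps|A|$ vertices $a\in A$,}
\end{equation}
and the same holds with $A$ and $B$ exchanged. Writing `degular' for `regular' in~\ref{P2} defines \emph{$\eps$-degular partitions}, and we let $D(\eps)$ be the corresponding analogue of $R(\eps)$.

Every $\eps$-regular pair is $2\eps$-degular, as one sees by taking $A'$ to be the set of vertices whose degree is too high, or too low, and $B'=B$. The converse fails badly. For instance, a random equipartition of a large graph with all degrees equal is degular, whatever the structure of the graph.

\subsection{Main result: Lower bound on the complexity of degular partitions}
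The main theorem of~\cite{GH} states that nevertheless $D(\eps)\ge\tower(\Omega(\eps^{-1/3}))$. We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
Suppose that $s$ is a positive integer and $0<\eps\le\big(120(s+3)\big)^{-2}$. Then there are arbitrarily large graphs in which every $\eps$-degular partition has complexity at least $\tower(s)$. In particular, for $\eps\le 480^{-2}$ we have
\[
D(\eps)\ge\tower\left(\tfrac1{120}\,\eps^{-1/2}-3\right).
\]
\end{theorem}

As regular pairs are degular, this also reproves Gowers's theorem, with the exponent of~\cite{MS}.

\subsubsection*{About the proof}
The guiding idea is due to Gowers~\cite{Go}: a partition that tells $m$ sets of vertices apart can be forced to tell exponentially many further sets apart. In~\cite{Go,MS,GH} these sets form nested partitions of the whole vertex set. Each level adds a small weight to the edges, and the resulting weighted graph is rounded at random. As the levels lie on top of each other, the later ones must average out when an earlier one is examined. In~\cite{GH} this is arranged using regular bipartite tournaments and doubly balanced set systems called separators. The error with which the partition follows the levels then grows from each level to the next.

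We make two changes. First, the levels are disjoint \emph{layers} arranged along a path, so nothing has to average out. Each layer is divided into \emph{cells}, and a cell is recognised by its neighbourhood in the preceding layer. Second, we discard a single small set of vertices at the outset. For the remaining vertices we prove an exact statement:
\begin{enumerate}
\item[$(\star)$] Two vertices in the same cluster lie in the same cell.
\end{enumerate}
The same discarded set serves for all layers, so errors do not accumulate.

The codes in Lemma~\ref{lem:code} are those of Gilbert and Varshamov~\cite{Gi,Va}, and they play the role of the balanced bipartitions of~\cite{MS} and the separators of~\cite{GH}. Lemma~\ref{lem:degrees} is an averaged counterpart of the one-sided density inheritance used in~\cite{GH}. The proof of~$(\star)$ is a robust version of colour refinement (see e.g.~\cite{KM}), which identifies the vertices of a path one at a time, starting from the ends.

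\subsubsection*{Structure of the paper}
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main} and uses no outside results. Before that, in Section~\ref{ssec:looser}, we note that the proof covers two looser kinds of partitions.

\subsection{Looser notions of degular partitions}\label{ssec:looser}
Given a partition $V_1,\dots,V_\ell$ of an $n$-vertex graph, call $(i,j)\in[\ell]^2$ \emph{faulty} if $i=j$ or if $(V_i,V_j)$ is not $\eps$-degular. Conditions~\ref{P1} and~\ref{P2} enter the proof only through inequality~\eqref{eq:faulty} below, which says that $\sum|V_i||V_j|\le2\eps n^2$, the sum running over the faulty pairs. So Theorem~\ref{thm:main} holds for all partitions with this property, whatever the sizes of their clusters. It also holds for equipartitions with at most $\eps\ell^2$ faulty pairs (the `aggregate form'), provided that $2\eps$ satisfies its hypothesis, since for these the sum is at most $4\eps n^2$.

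\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We obtain the codes in Section~\ref{ssec:codes} and build the graph in Section~\ref{ssec:construction}. In Section~\ref{ssec:degrees} we choose the vertices to be discarded, and in Section~\ref{ssec:main} we prove~$(\star)$ and count the clusters.

\subsection{Codes}\label{ssec:codes}
The \emph{distance} between two sets is the size of their symmetric difference.

\begin{lemma}\label{lem:code}
For every positive integer $t$ there are $10\cdot2^t$ subsets of $[10t]$ which are at distance more than $t$ from each other and from the empty set.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be a maximal family of subsets of $[10t]$ that contains $\emptyset$ and has all pairwise distances greater than $t$. By maximality, each of the $2^{10t}$ subsets of $[10t]$ is within distance $t$ of a member of $\mathcal C$. The number of subsets within distance $t$ of a given set is
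\[
\sum_{i=0}^{t}\binom{10t}{i}\le10^t\left(1+\tfrac1{10}\right)^{10t}\le(10e)^t<2^{5t}.
\]
Hence $|\mathcal C|>2^{5t}>10\cdot2^t$, and we take the sets from $\mathcal C\setminus\{\emptyset\}$.
\end{proof}

\subsection{Construction}\label{ssec:construction}
For $r\in[s]$ put $m_r=10\cdot\tower(r)$. Thus $m_1=20$, and each $m_r$ divides $m_s$.

\begin{construction}\label{con:G}
Let $N$ be any positive multiple of $m_s$. The vertex set $V$ of the graph $G$ consists of disjoint \emph{layers} $L_0,L_1,\dots,L_s$ with $|L_0|=3N$ and $|L_1|=\dots=|L_s|=N$. The layer $L_0$ is a single \emph{cell}. For $r\in[s]$, the layer $L_r$ is divided into $m_r$ \emph{cells} $X_{r,1},\dots,X_{r,m_r}$ of equal size. The graph has the following edges and no others.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} The layer $L_0$ is a clique.
\item\label{E2} For $i\in[20]$, the cell $X_{1,i}$ is completely joined to a set of $iN/20$ vertices of $L_0$.
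\item\label{E3} For $2\le r\le s$, let $C_{r,1},\dots,C_{r,m_r}\subseteq[m_{r-1}]$ be the sets given by Lemma~\ref{lem:code} with $t=\tower(r-1)$. The cell $X_{r,i}$ is completely joined to $X_{r-1,j}$ for every $j\in C_{r,i}$.
\end{enumerate}
\end{construction}

We need only one property of $G$.

\begin{observation}\label{obs:separate}
Suppose that $x\in L_r$ and $y\in L_r\cup\dots\cup L_s$ lie in different cells. Then there is a set $S$ with
\[
|\deg(x,S)-\deg(y,S)|\ge N/20,
\]
where $S=V$ if $r=0$, and $S$ is a union of cells of $L_{r-1}$ if $r\ge1$.
\end{observation}
\begin{proof}
If $r=0$, then $y\notin L_0$. So $y$ has at most $N$ neighbours in each of at most two layers, whereas $x$ has at least $3N-1$ neighbours by~\ref{E1}. The degrees differ by at least $N-1\ge N/20$.

If $r=1$, take $S=L_0$. By~\ref{E2}, $\deg(x,S)$ and $\deg(y,S)$ are different multiples of $N/20$, the latter being $0$ when $y\notin L_1$.

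If $r\ge2$, let $P$ and $Q$ be the neighbourhoods of $x$ and $y$ in $L_{r-1}$, so $Q=\emptyset$ when $y\notin L_r$. By~\ref{E3}, both are unions of cells, and they differ in more than a tenth of the cells of $L_{r-1}$. Let $S$ be the larger of $P\setminus Q$ and $Q\setminus P$. Then $|S|>N/20$, and one of $x,y$ is adjacent to all of $S$ while the other has no neighbour in $S$.
\end{proof}

\subsection{Degrees into unions of clusters}\label{ssec:degrees}
The next lemma is our only use of degularity.

\begin{lemma}\label{lem:degrees}
For every $\eps$-degular partition $V_1,\dots,V_\ell$ of an $n$-vertex graph there is a set $Z$ of at most $4\sqrt\eps\,n$ vertices such that
\[
|\deg(x,U)-\deg(y,U)|<2\sqrt\eps\,n
\]
whenever $x,y\notin Z$ lie in the same cluster and $U$ is a union of clusters.
\end{lemma}
\begin{proof}
For $x\in V_i$ define
\[
\err_j(x)=\left|\deg(x,V_j)-\frac{e(V_i,V_j)}{|V_i|}\right|
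\qquad\text{and}\qquad
\err(x)=\sum_{j=1}^\ell\err_j(x).
\]
We always have $\err_j(x)\le|V_j|$. So $\sum_{x\in V_i}\err_j(x)$ is at most $|V_i||V_j|$ in general, and by~\eqref{eq:degular} it is at most $2\eps|V_i||V_j|$ if $(V_i,V_j)$ is $\eps$-degular. Call the remaining pairs $(i,j)$, including those with $i=j$, faulty. By~\ref{P2}, for each $i$ at most $\eps\ell$ indices $j$ give a faulty pair, and by~\ref{P1} we have $|V_j|\le2n/\ell$. Hence
\begin{equation}\label{eq:faulty}
\sum_{(i,j)\text{ faulty}}|V_i||V_j|\le2\eps n^2.
\end{equation}
It follows that $\sum_x\err(x)\le4\eps n^2$, so the set $Z=\{x:\err(x)\ge\sqrt\eps\,n\}$ has at most $4\sqrt\eps\,n$ elements. For $x,y,U$ as in the statement, the triangle inequality gives
\[
|\deg(x,U)-\deg(y,U)|\le\sum_{j:\,V_j\subseteq U}\big(\err_j(x)+\err_j(y)\big)\le\err(x)+\err(y)<2\sqrt\eps\,n.\qedhere
\]
\end{proof}

\subsection{Main proof}\label{ssec:main}
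\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be given by Construction~\ref{con:G}. Its order $n=(s+3)N$ can be made arbitrarily large, and the assumption on $\eps$ says that $\sqrt\eps\,n\le N/120$. Consider any $\eps$-degular partition of $G$, of complexity $\ell$, and let $Z$ be the set from Lemma~\ref{lem:degrees}. Then $|Z|\le N/30$. Call the vertices outside $Z$ \emph{typical}.

\begin{claim*}
Two typical vertices in the same cluster lie in the same cell.
\end{claim*}
\begin{proof}[Proof of the Claim]
Suppose not, and choose a counterexample $x\in L_r$, $y\in L_r\cup\dots\cup L_s$ with $r$ as small as possible. Let $S$ be the set from Observation~\ref{obs:separate}, and let $U$ be the union of all clusters that contain a typical vertex of $S$.

The sets $S$ and $U$ have the same typical vertices. Indeed, every typical vertex of $S$ lies in $U$. Conversely, let $u\in U$ be typical. If $r=0$, then $u\in V=S$. If $r\ge1$, then $u$ shares a cluster with a typical vertex $v\in S\subseteq L_{r-1}$. By the minimality of $r$, the vertices $u$ and $v$ lie in the same cell, and so $u\in S$.

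Thus $S$ arises from $U$ by adding or removing at most $|Z|$ vertices. Each of them changes $\deg(x,\cdot)-\deg(y,\cdot)$ by at most $1$. By Lemma~\ref{lem:degrees},
\[
|\deg(x,S)-\deg(y,S)|\le|\deg(x,U)-\deg(y,U)|+|Z|<\frac N{60}+\frac N{30}=\frac N{20},
\]
which contradicts the choice of $S$.
\end{proof}

Since $|Z|\le N/30$, at least half of the $m_s$ cells of $L_s$ contain a typical vertex. Pick one from each such cell. By the Claim, the chosen vertices lie in different clusters, and therefore $\ell\ge m_s/2\ge\tower(s)$. The bound on $D(\eps)$ follows by taking $s=\lfloor\eps^{-1/2}/120\rfloor-3$.
\end{proof}

\end{document}
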